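\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Wbb}{\mathbb{W}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\kF}{k_{\mathrm F}}
\newcommand{\BF}{B_{\mathrm F}}
\newcommand{\pw}{\psi_{\mathrm{pw}}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nord}[1]{\mathopen{:}\,#1\,\mathclose{:}}

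\title{Correlation Energy of a Mean--Field Fermi Gas\\ from its Density Response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self--contained proof of the theorem of Benedikter, Nam, Porta, Schlein, and Seiringer that the random--phase approximation yields the leading order of the correlation energy of a Fermi gas in the mean--field regime. The proof uses no bosonization. We determine the density response of the exact ground state from one commutator identity and integrate over the coupling constant. This gives the upper and the lower bound together, with a smaller error term and without a smallness assumption on the potential.
\end{abstract}

\tableofcontents

\section{Introduction and Main Result}

The energy of a dense Fermi gas is described to high accuracy by Hartree--Fock theory; for Coulomb systems this was proved in \cite{Bac92,GS94}. The remainder, called the correlation energy, was computed in the 1950s in the \emph{random--phase approximation (RPA)}. Physicists found three routes to the answer. The first is to sum the ring diagrams of perturbation theory \cite{Mac50,GB57}. The second is to treat collective modes \cite{BP53} or particle--hole pairs \cite{SBFB57} as bosons. The third is to compute the density response of the gas and to recover the energy by integrating over the coupling constant \cite{Hub58,NP58}; the response can be found by linearizing an equation of motion \cite{EC59}.

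\medskip

In the mean--field regime, the correlation energy was obtained rigorously to second order in the potential by Hainzl, Porta, and Rexze \cite{HPR20}. The proofs of the full formula that we know of all take the second route. Benedikter, Nam, Porta, Schlein, and Seiringer established the upper bound in \cite{BNP+20} and, for small potentials with compact support in momentum space, the lower bound in \cite{BNP+21}. They cut the Fermi surface into patches, build approximately bosonic operators on each patch, and apply an approximate Bogoliubov transformation. The result was extended to $\hat V\ge0$ with $\sum_k|k|\hat V(k)<\infty$ by Benedikter, Porta, Schlein, and Seiringer \cite{BPSS23} and, with a bosonization that needs no patches, by Christiansen, Hainzl, and Nam \cite{CHN23a}.

The latter authors also reached the Coulomb potential \cite{CHN23b,CHN24}. Their lower bound \cite{CHN24} avoids unitary transformations by completing squares, which are built from the bosonic Bogoliubov matrices and from cubic expressions in fermionic operators. Their upper bound \cite{CHN23b} requires a separate analysis of a trial state. More recent work treats two dimensions \cite{CL26} and the upper bound in the thermodynamic limit \cite{BLPS26}.

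\medskip

Here we prove the theorem of \cite{BNP+21} along the third route. The strategy is that of \cite{Hub58,NP58,EC59}. Our contribution is to show that its error terms can be controlled in the exact ground state, and that one elementary bound on one--body operators suffices for this.

\subsection{The Hamiltonian in the Mean--Field Regime}

Let $\Tbb^3:=\Rbb^3/(2\pi\Zbb)^3$. Given a Fermi momentum $\kF>0$, put
\[
\BF:=\{p\in\Zbb^3:|p|\le \kF\}\;,\qquad N:=|\BF|\;,\qquad \hbar:=N^{-1/3}\;,\qquad \kappa:=\Big(\frac{3}{4\pi}\Big)^{1/3}\;.
\]
Then $\hbar\kF\to\kappa$ as $\kF\to\infty$. On the space $L^2_{\mathrm a}(\Tbb^{3N})$ of antisymmetric wave functions we study
\begin{equation}\label{eq:HN}
H_N:=-\hbar^2\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{1\le i<j\le N}V(x_i-x_j)\;,\qquad V(x)=\sum_{k\in\Zbb^3}\hat V(k)e^{ik\cdot x}\;.
\end{equation}
We write $E_N$ for the lowest eigenvalue of $H_N$, and $E_N^{\mathrm{HF}}$ for the infimum of $\langle\psi,H_N\psi\rangle$ over normalized Slater determinants $\psi$. The correlation energy is $E_N-E_N^{\mathrm{HF}}$. The Slater determinant of the plane waves with momenta in $\BF$ is denoted by $\pw$.

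\subsection{Main Result}

\begin{thm}[Correlation Energy]\label{thm:main}
Let $\hat V:\Zbb^3\to[0,\infty)$ be even and finitely supported. Then, as $\kF\to\infty$,
\begin{equation}\label{eq:main}
E_N=E_N^{\mathrm{HF}}+E_N^{\mathrm{RPA}}+\Ocal\big(\hbar^{1+\frac16}\,|\log\hbar|^{\frac12}\big)\;,
\end{equation}
where
\begin{equation}\label{eq:RPA}
E_N^{\mathrm{RPA}}:=\hbar\kappa\sum_{k\in\Zbb^3}|k|\left(\frac1\pi\int_0^\infty\log\Big[1+2\pi\kappa\hat V(k)\big(1-\lambda\arctan(\lambda^{-1})\big)\Big]\di\lambda-\frac\pi2\kappa\hat V(k)\right).
\end{equation}
\end{thm}

This contains \cite[Theorem~1.1]{BNP+21}, where $\norm{\hat V}_{\ell^1}$ is assumed to be small and the error is $\Ocal(\hbar^{1+\frac1{16}})$. That smallness is unnecessary is known from \cite{BPSS23,CHN23a}, and the exponent $\frac16$ also occurs in \cite{CHN24}. Those papers allow potentials of unbounded support in momentum space, which we do not consider. The point of the present paper is the proof, which uses no result from the works cited above. It differs from the earlier proofs in three ways.

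\begin{itemize}
\item \emph{Both bounds come from one computation.} We evaluate the derivative of the ground state energy with respect to the coupling constant. No trial state other than $\pw$ is needed.

\item \emph{The interaction is never decomposed.} There are no pair operators and no non--bosonizable terms, and nothing has to be diagonalized. The RPA enters through the division by a positive number, the dielectric function.

\item \emph{Only the expectation value of the kinetic energy is needed.} By the $f$--sum rule, multiplying the ground state by a Fourier mode of the density gives another vector of low energy. Every error term is then a matrix element of a one--body operator between two such vectors. Higher moments of the number of excitations do not arise.
\end{itemize}

\subsection{Sketch of the Proof}\label{sec:sketch}

This subsection also fixes the notation. Constants $C$, and those implicit in $\Ocal$, depend only on $V$. We assume throughout that $\kF$ is sufficiently large, depending on $V$. Inner products are antilinear in the first argument.

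\paragraph{Varying the coupling constant.}
Let $a_p^*$ and $a_p$ be the fermionic creation and annihilation operators for the plane wave with momentum $p\in\Zbb^3$. The Fourier modes of the density,
\[
\rho_k:=\sum_{j=1}^Ne^{ik\cdot x_j}=\sum_{p\in\Zbb^3}a^*_{p+k}a_p\;,
\]
are bounded multiplication operators with $\rho_k^*=\rho_{-k}$. Set $\Gamma:=\{k\ne0:\hat V(k)>0\}$ and $g_k:=\hbar\hat V(k)/2$, and define
\begin{equation}\label{eq:Hs}
\Hbb_0:=-\sum_{j=1}^N\Delta_{x_j}-\sum_{p\in\BF}|p|^2\;,\qquad
\Wbb:=\sum_{k\in\Gamma}g_k\,\rho_{-k}\rho_k\;,\qquad
\Hbb_s:=\Hbb_0+s\Wbb
\end{equation}
for $s\in[0,1]$. Both $\Hbb_0$ and $\Wbb$ are non--negative, and $\Hbb_0\pw=0$. From $2\sum_{i<j}e^{ik\cdot(x_i-x_j)}+2\sum_{i<j}e^{-ik\cdot(x_i-x_j)}=2(|\rho_k|^2-N)$ and the evenness of $\hat V$ we get
\begin{equation}\label{eq:shift}
H_N=\hbar^2\,\Hbb_1+c_N\;,\qquad c_N:=\hbar^2\sum_{p\in\BF}|p|^2+\frac N2\hat V(0)-\frac12V(0)\;.
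\end{equation}
Since $\Hbb_0$ has compact resolvent and $\Wbb$ is bounded, $\Hbb_s$ has a lowest eigenvalue $\Ecal(s)$. We do not need to know that it is simple.

Let $\Psi$ be any normalized ground state of $\Hbb_s$. We put
\begin{equation}\label{eq:objects}
\Kbb:=\Hbb_s-\Ecal(s)\ge0\;,\qquad u_k:=\rho_k\Psi\;,\qquad G_k(\omega):=\langle u_k,(\Kbb-i\omega)^{-1}u_k\rangle\quad(\omega>0)\;.
\end{equation}
The Feynman--Hellmann formula reads $\Ecal'(s)=\sum_kg_k\norm{u_k}^2$. We therefore have to compute the structure factor $\norm{u_k}^2$, which is of order $\kF^2$, to leading order. It will be obtained by integrating the response function $\Re(G_k+G_{-k})$ over $\omega$.

\paragraph{Equation of motion.}
Moving a free particle from $p$ to $p+k$ changes its energy by the integer
\[
\epsilon_k(p):=|p+k|^2-|p|^2=2k\cdot p+|k|^2\;.
\]
Hence the operator
\begin{equation}\label{eq:A}
A_k:=\sum_{p\in\Zbb^3}\frac{a^*_{p+k}a_p}{\epsilon_k(p)-i\omega}\qquad\text{satisfies}\qquad[\Hbb_0,A_k]-i\omega A_k=\rho_k\;.
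\end{equation}
Its commutator with $\Wbb$ involves the one--body operators $[\rho_l,A_k]$. Their expectation value in $\pw$ vanishes unless $l=-k$, when it is the Lindhard function $\chi_k(\omega)$. If we replace these operators by their expectation values, we find
\begin{equation}\label{eq:heur}
(\Kbb-i\omega)A_k\Psi\simeq\big(1+2sg_k\chi_k(\omega)\big)u_k\;.
\end{equation}
This allows us to express $(\Kbb-i\omega)^{-1}u_k$ through $A_k\Psi$. The response function then becomes the expectation value of $[\rho_{-k},A_k]$ divided by $1+2sg_k\chi_k$, that is,
\[
\Re(G_k+G_{-k})\simeq\frac{\chi_k}{1+2sg_k\chi_k}\;.
\]
Integration over $s$ produces the logarithm in \eqref{eq:RPA}.

\paragraph{Error terms.}
We measure vectors in the energy norm, and errors in terms of a parameter $\theta$:
\begin{equation}\label{eq:norm}
\norm{\xi}_s^2:=\norm{\xi}^2+\kF^{-1}\langle\xi,\Hbb_s\xi\rangle\;,\qquad\theta:=\kF^{5/6}(\log\kF)^{1/2}\;.
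\end{equation}
The relative error in the energy will be $\theta/\kF$. In Section~\ref{sec:kin} we bound the deviation of a one--body operator from its expectation value in $\pw$, and Section~\ref{sec:lind} collects the properties of $\chi_k$. The energy norms of $\Psi$ and $u_k$ are estimated in Section~\ref{sec:apriori}. In Section~\ref{sec:eom} we justify \eqref{eq:heur} and compute the structure factor, and Section~\ref{sec:proof} concludes the proof.

\section{Kinetic Estimate}\label{sec:kin}

For $k\in\Gamma$, $l\in\Zbb^3$, and $f:\Zbb\to\Cbb$, consider the one--body operator
\[
B_{k,l}[f]:=\sum_{p\in\Zbb^3}f(\epsilon_k(p))\,a^*_{p+l}a_p=\sum_{j=1}^Ne^{il\cdot x_j}f\big(\epsilon_k(-i\nabla_{x_j})\big)\;.
\]
If $f$ is bounded, this operator is bounded on $L^2_{\mathrm a}(\Tbb^{3N})$. It also preserves the common domain of the operators $\Hbb_s$, which consists of the antisymmetric $H^2$--functions. All commutators below are taken on this domain. Computing on a single plane wave gives
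\begin{equation}\label{eq:comm}
[\rho_m,B_{k,l}[f]]=B_{k,l+m}[\partial_mf]\;,\qquad(\partial_mf)(n):=f(n)-f(n+2k\cdot m)\;.
\end{equation}
For a one--body operator $B$ we write $\nord{B}:=B-\langle\pw,B\pw\rangle$. Note that $\nord{B_{k,l}[f]}=B_{k,l}[f]$ if $l\neq0$.

The purpose of this section is the following bound, which controls every many--body error term in Section~\ref{sec:eom}.

\begin{lem}[Bound for One--Body Operators]\label{lem:kin}
Let $k\in\Gamma$, $|l|\le\kF$, $f\in\ell^2(\Zbb)$, and $s\in[0,1]$. For all $\xi,\eta$ in the domain of $\Hbb_0$,
\[
\big|\langle\xi,\nord{B_{k,l}[f]}\,\eta\rangle\big|\le C\theta\,\norm{f}_{\ell^2}\norm{\xi}_s\norm{\eta}_s\;.
\]
\end{lem}

The method is to apply the Cauchy--Schwarz inequality with the kinetic energy as a weight and then to count lattice points. It goes back to \cite{HPR20} and is also used in \cite{BNP+21,CHN23a}. The count we need is a classical observation of Jarn\'ik \cite{Jar26}, whose proof we include.

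\begin{lem}[Lattice Points on Circles]\label{lem:circle}
A circle of radius $R$ in $\Rbb^3$ contains at most $2+4\pi R^{2/3}$ points of $\Zbb^3$.
\end{lem}

\begin{proof}
Three distinct lattice points $x,y,z$ on the circle are not collinear. They span a triangle of area $\frac12|(y-x)\times(z-x)|\ge\frac12$. This area also equals the product of the side lengths divided by $4R$. Hence an arc of length at most $R^{1/3}$ contains at most two lattice points, and $\lceil2\pi R^{2/3}\rceil$ such arcs cover the circle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kin}]
As in \cite{BNP+21}, we place the chemical potential between two consecutive integers. Let
\[
\mu:=\lfloor\kF^2\rfloor+\tfrac12\;,\qquad e(p):=\big||p|^2-\mu\big|\ge\tfrac12\;,\qquad
c_p:=\begin{cases}a_p&\text{if }p\notin\BF\;,\\ a_p^*&\text{if }p\in\BF\;.\end{cases}
\]
We have $p\in\BF$ if and only if $|p|^2<\mu$. On $N$--particle vectors $\Hbb_0=\sum_p(|p|^2-\mu)\nord{a_p^*a_p}$, because $N=|\BF|$. Therefore
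\begin{equation}\label{eq:H0}
\sum_{p\in\Zbb^3}e(p)\norm{c_p\xi}^2=\langle\xi,\Hbb_0\xi\rangle\le\kF\norm{\xi}_s^2\;.
\end{equation}

\paragraph{Momenta $|p|\le3\kF$.}
The operator $\nord{a^*_{p+l}a_p}$ equals $a^*_{p+l}c_p$ if $p\notin\BF$, and $-c_p^*a^*_{p+l}$ if $p\in\BF$. Since $\norm{a^*_{p+l}}\le1$, in both cases
\begin{equation}\label{eq:term}
|\langle\xi,\nord{a^*_{p+l}a_p}\,\eta\rangle|\le\norm{\xi}\norm{c_p\eta}+\norm{c_p\xi}\norm{\eta}\;.
\end{equation}
For integers $n$ and $0\le j\le9\kF^2$, the points with $\epsilon_k(p)=n$ and $|p|^2=j$ lie on a circle of radius at most $3\kF$. By Lemma~\ref{lem:circle},
\[
\sum_{|p|\le3\kF}\frac{|f(\epsilon_k(p))|^2}{e(p)}\le C\kF^{2/3}\sum_{n\in\Zbb}|f(n)|^2\sum_{0\le j\le9\kF^2}\frac1{|j-\mu|}\le C\kF^{2/3}\log\kF\,\norm{f}_{\ell^2}^2\;.
\]
The Cauchy--Schwarz inequality and \eqref{eq:H0} now give
\[
\sum_{|p|\le3\kF}|f(\epsilon_k(p))|\,\norm{c_p\xi}\le C\theta\norm{f}_{\ell^2}\norm{\xi}_s\;,
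\]
and likewise for $\eta$. By \eqref{eq:term}, these momenta contribute at most the claimed amount.

\paragraph{Momenta $|p|>3\kF$.}
Now $p$ and $p+l$ both lie outside $\BF$, and $e(p),e(p+l)\ge\kF^2$. By \eqref{eq:H0} their total contribution is at most
\[
\norm{f}_{\ell^\infty}\sum_{|p|>3\kF}\norm{c_{p+l}\xi}\norm{c_p\eta}\le\kF^{-1}\norm{f}_{\ell^2}\norm{\xi}_s\norm{\eta}_s\;.\qedhere
\]
\end{proof}

\section{The Lindhard Function}\label{sec:lind}

For $k\in\Gamma$ and $\omega>0$ we define the lattice version of the Lindhard function \cite{Lin54} by
\begin{equation}\label{eq:chi}
\chi_k(\omega):=\sum_{p\in\BF}\left(\frac1{2k\cdot p+|k|^2-i\omega}-\frac1{2k\cdot p-|k|^2-i\omega}\right).
\end{equation}
Its continuum counterpart is
\begin{equation}\label{eq:chic}
\widetilde\chi_k(\omega):=2\pi r\,h\Big(\frac{\omega}{2r|k|}\Big)\;,\qquad h(\lambda):=\int_0^1\frac{t^2\,\di t}{t^2+\lambda^2}=1-\lambda\arctan(\lambda^{-1})\;,
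\end{equation}
where $r:=\kappa/\hbar$ is the radius of the ball of volume $N$. We also put $L_k:=\{p\in\BF:p+k\notin\BF\}$.

\begin{lem}[Lindhard Function]\label{lem:lind}
For $k\in\Gamma$, the function $\chi_k$ is real and equals $\chi_{-k}$. Moreover,
\begin{equation}\label{eq:lind1}
0\le\chi_k\le C\kF\log\kF\;,\qquad\int_0^\infty\chi_k\,\di\omega=\pi|L_k|\le C\kF^2\;,
\end{equation}
and
\begin{equation}\label{eq:lind2}
\int_0^\infty|\chi_k-\widetilde\chi_k|\,\di\omega\le C\kF^{5/3}\log\kF\;.
\end{equation}
\end{lem}

\begin{proof}
Substituting $p\mapsto-p$ in the second term of \eqref{eq:chi} gives
\[
\chi_k(\omega)=\sum_{p\in\BF}\frac{2\epsilon_k(p)}{\epsilon_k(p)^2+\omega^2}=\sum_{p\in L_k}\frac{2\epsilon_k(p)}{\epsilon_k(p)^2+\omega^2}\;.
\]
The second equality holds because the involution $p\mapsto-p-k$ preserves $\BF\setminus L_k$ and reverses the sign of $\epsilon_k(p)$. On $L_k$ we have $1\le\epsilon_k(p)\le C\kF$. It follows that $\chi_k=\chi_{-k}\ge0$ and $\int_0^\infty\chi_k\,\di\omega=\pi|L_k|$.

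Fix an integer $n$, and consider the unit cubes centered at the points $p\in L_k$ with $\epsilon_k(p)=n$. They lie within distance $1$ of a plane, and inside the shell $\kF-|k|-1\le|x|\le\kF+1$. Every planar section of this shell has area at most $C\kF$, so there are at most $C\kF$ such points. Summing over $1\le n\le C\kF$, we obtain $|L_k|\le C\kF^2$ and $\chi_k\le C\kF\sum_{n\le C\kF}n^{-1}$. This proves \eqref{eq:lind1}.

\paragraph{Comparison with the continuum.}
Let $Q$ be the union of the unit cubes centered at the points of $\BF$. The function $y\mapsto(y-i\omega)^{-2}$ on $\Rbb$ is bounded by $\omega^{-2}$, and its derivative by $2\omega^{-3}$. Thus
\[
\chi_k(\omega)=-\sum_{p\in\BF}\int_{-|k|^2}^{|k|^2}\frac{\di y}{(2k\cdot p+y-i\omega)^2}=-2|k|^2\int_Q\frac{\di x}{(2k\cdot x-i\omega)^2}+\Ocal(\kF^3\omega^{-3})\;.
\]
The set $Q$ has volume $N$ and lies between the balls of radii $\kF\pm1$. Hence $|r-\kF|\le1$, and replacing $Q$ by the ball of radius $r$ causes an error $\Ocal(\kF^2\omega^{-2})$. With $\omega=2r|k|\lambda$, an integration by parts shows that
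\[
-2|k|^2\int_{|x|\le r}\frac{\di x}{(2k\cdot x-i\omega)^2}=-\frac{\pi r}2\int_{-1}^1\frac{1-t^2}{(t-i\lambda)^2}\,\di t=\pi r\int_{-1}^1\frac{t\,\di t}{t-i\lambda}=\widetilde\chi_k(\omega)\;.
\]
We conclude that $|\chi_k-\widetilde\chi_k|\le C(\kF^3\omega^{-3}+\kF^2\omega^{-2})$. We use this for $\omega\ge\kF^{2/3}$. For smaller $\omega$ we use \eqref{eq:lind1} and $0\le\widetilde\chi_k\le2\pi r$. Integrating gives \eqref{eq:lind2}.
\end{proof}

The vector $\rho_k\pw$ is a sum of $|L_k|$ orthonormal vectors. In view of \eqref{eq:lind1}, this gives
\begin{equation}\label{eq:Wpw}
\langle\pw,\Wbb\pw\rangle=\sum_{k\in\Gamma}g_k|L_k|=\frac1{2\pi}\sum_{k\in\Gamma}\int_0^\infty2g_k\chi_k\,\di\omega\le C\kF\;.
\end{equation}

\section{A--Priori Estimates}\label{sec:apriori}

In this section and the next, $s\in(0,1]$ is fixed, and $\Psi$, $\Kbb$, $u_k$, and $G_k$ are as in \eqref{eq:objects}. No constant depends on $s$ or on the choice of $\Psi$. We first show that $\Psi$ and $u_k$ have low energy. The bound for $\Psi$ is the positivity argument used in \cite{BPSS23,CHN23a}. The bound for $u_k$ follows from the classical $f$--sum rule.

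\begin{lem}[A--Priori Estimates]\label{lem:apriori}
We have $\norm{\Psi}_s\le C$, and $\norm{u_k}_s\le C\kF$ for all $k\in\Gamma$.
\end{lem}

\begin{proof}
By $\Hbb_0\ge0$, the variational principle, and \eqref{eq:Wpw},
\[
s\sum_{k\in\Gamma}g_k\norm{u_k}^2\le\Ecal(s)\le s\langle\pw,\Wbb\pw\rangle\le Cs\kF\;.
\]
Hence $\norm{\Psi}_s\le C$. Since $\Gamma$ is finite, $g_k\ge(C\kF)^{-1}$ on $\Gamma$, and so $\norm{u_k}^2\le C\kF^2$.

Because $\rho_k$ commutes with $\Wbb$, we have $[\Kbb,\rho_k]=\sum_p\epsilon_k(p)a^*_{p+k}a_p$. Then \eqref{eq:comm}, applied to $f(n)=n$, gives $[\rho_{-k},[\Kbb,\rho_k]]=2|k|^2N$. We take the expectation value in $\Psi$ and use $\Kbb\Psi=0$ to obtain the sum rule
\[
\langle u_k,\Kbb u_k\rangle+\langle u_{-k},\Kbb u_{-k}\rangle=2|k|^2N\;.
\]
Both terms are non--negative. Therefore
\[
\langle u_k,\Hbb_su_k\rangle\le2|k|^2N+\Ecal(s)\norm{u_k}^2\le C\kF^3\;.\qedhere
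\]
\end{proof}

\section{Density Response and Structure Factor}\label{sec:eom}

We now show that the structure factor of the exact ground state has the value predicted by the RPA.

\begin{lem}[Structure Factor]\label{lem:S}
For all $k\in\Gamma$,
\[
\norm{u_k}^2=\frac1\pi\int_0^\infty\frac{\chi_k(\omega)}{1+2sg_k\chi_k(\omega)}\,\di\omega+\Ocal(\theta\kF)\;.
\]
\end{lem}

This follows by the spectral theorem from the next lemma. Its first estimate determines the response at frequencies $\omega\ge1$. Its second shows that $u_k$ has little spectral weight near the bottom of the spectrum, which the response function does not detect.

\begin{lem}[Density Response]\label{lem:G}
For all $k\in\Gamma$ and $\omega\ge1$,
\begin{equation}\label{eq:G}
\left|\Re\big(G_k(\omega)+G_{-k}(\omega)\big)-\frac{\chi_k(\omega)}{1+2sg_k\chi_k(\omega)}\right|\le C\theta\kF\,\omega^{-3/2}\;.
\end{equation}
Moreover, $|G_k(1)|\le C\theta\kF$.
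\end{lem}

\begin{proof}
Let $\phi(n):=(n-i\omega)^{-1}$, so that the operator in \eqref{eq:A} is $A_k=B_{k,k}[\phi]$. For $l\in\Gamma$ we have
\[
\sum_{n\in\Zbb}|\phi(n)|^2\le\omega^{-2}+\pi\omega^{-1}\;,\qquad|\partial_l\phi(n)|\le2|k\cdot l|\,\omega^{-1}|\phi(n)|\;.
\]
Since $\omega\ge1$, it follows that
\begin{equation}\label{eq:phi}
\norm{\phi}_{\ell^2}\le C\;,\qquad\norm{\partial_{-l}\partial_l\phi}_{\ell^2}\le2\norm{\partial_l\phi}_{\ell^2}\le C\omega^{-3/2}\;.
\end{equation}
By \eqref{eq:comm} and the definition \eqref{eq:chi} of $\chi_k$,
\begin{equation}\label{eq:rhoA}
[\rho_l,A_k]=\delta_{l,-k}\,\chi_k(\omega)+\nord{B_{k,k+l}[\partial_l\phi]}\;,\qquad[\rho_{-l},[\rho_l,A_k]]=B_{k,k}[\partial_{-l}\partial_l\phi]\;.
\end{equation}

\paragraph{Equation of motion.}
Using $g_l=g_{-l}$, we compute
\[
[\Wbb,A_k]=\sum_{l\in\Gamma}g_l\big(\rho_{-l}[\rho_l,A_k]+[\rho_l,A_k]\rho_{-l}\big)=\sum_{l\in\Gamma}g_l\big(2[\rho_l,A_k]\rho_{-l}+[\rho_{-l},[\rho_l,A_k]]\big)\;.
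\]
As $\Kbb\Psi=0$, we have $\Kbb A_k\Psi=[\Hbb_s,A_k]\Psi$. Together with \eqref{eq:A} and \eqref{eq:rhoA}, this yields the exact identity
\begin{equation}\label{eq:eom}
(\Kbb-i\omega)A_k\Psi=D_ku_k+w_k\;,
\end{equation}
where $D_k:=1+2sg_k\chi_k(\omega)\ge1$ is the dielectric function and
\[
w_k:=s\sum_{l\in\Gamma}g_l\Big(2\,\nord{B_{k,k+l}[\partial_l\phi]}\,u_{-l}+B_{k,k}[\partial_{-l}\partial_l\phi]\,\Psi\Big)\;.
\]
By Lemma~\ref{lem:kin}, Lemma~\ref{lem:apriori}, \eqref{eq:phi}, and $g_l\le C\kF^{-1}$, every $\xi$ in the domain of $\Hbb_0$ satisfies
\[
|\langle\xi,w_k\rangle|\le C\theta\omega^{-3/2}\norm{\xi}_s\;.
\]
We choose $\xi=(\Kbb+i\omega)^{-1}u_k$. The resolvent commutes with $\Hbb_s$, so $\norm{\xi}_s\le\omega^{-1}\norm{u_k}_s\le C\kF$. Taking the inner product of $\xi$ with \eqref{eq:eom}, we arrive at
\begin{equation}\label{eq:key}
\big|\langle u_k,A_k\Psi\rangle-D_kG_k(\omega)\big|\le C\theta\kF\,\omega^{-3/2}\;.
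\end{equation}
Lemma~\ref{lem:kin} and Lemma~\ref{lem:apriori} also give $|\langle u_k,A_k\Psi\rangle|\le C\theta\kF$. Since $D_k\ge1$, this proves $|G_k(1)|\le C\theta\kF$.

\paragraph{Closing the equation.}
From $\epsilon_k(p-k)=-\epsilon_{-k}(p)$ and $\overline{\phi(-n)}=-\phi(n)$ we get $A_k^*=-A_{-k}$. Consequently
\[
\langle u_k,A_k\Psi\rangle+\overline{\langle u_{-k},A_{-k}\Psi\rangle}=\langle\Psi,[\rho_{-k},A_k]\Psi\rangle=\chi_k(\omega)+\Ocal(\theta\omega^{-3/2})\;,
\]
where the last step uses \eqref{eq:rhoA}, \eqref{eq:phi}, and again Lemmas~\ref{lem:kin} and~\ref{lem:apriori}. We take real parts, insert \eqref{eq:key} for $k$ and for $-k$, and divide by $D_k=D_{-k}\ge1$. The result is \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
For all $x\ge0$,
\[
0\le\frac\pi2-\int_1^\infty\frac{x\,\di\omega}{x^2+\omega^2}=\frac\pi2-\arctan x\le2\,\frac{x+1}{x^2+1}\;.
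\]
We integrate this against the spectral measure of $\Kbb$ in the vector $u_k$. Since $(x-i\omega)^{-1}=(x+i\omega)/(x^2+\omega^2)$, we obtain
\[
0\le\frac\pi2\norm{u_k}^2-\int_1^\infty\Re G_k(\omega)\,\di\omega\le2\big(\Re G_k(1)+\Im G_k(1)\big)\le C\theta\kF\;.
\]
The functions $\rho_k$ and $\rho_{-k}$ have the same modulus, so $\norm{u_k}=\norm{u_{-k}}$. Adding the estimates for $k$ and $-k$ and inserting \eqref{eq:G} gives
\[
\pi\norm{u_k}^2=\int_1^\infty\frac{\chi_k}{1+2sg_k\chi_k}\,\di\omega+\Ocal(\theta\kF)\;.
\]
By \eqref{eq:lind1}, extending the integral to $(0,\infty)$ changes it by at most $C\kF\log\kF\le C\theta\kF$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\Ecal$ is an infimum of affine functions with slopes in $[0,\norm{\Wbb}]$. It is therefore Lipschitz continuous, and $\Ecal(0)=0$. Let $s\in(0,1)$ be a point where $\Ecal$ is differentiable, and let $\Psi$ be a normalized ground state of $\Hbb_s$. The variational principle gives $\Ecal(t)\le\Ecal(s)+(t-s)\langle\Psi,\Wbb\Psi\rangle$ for all $t\in[0,1]$. Hence $\Ecal'(s)=\langle\Psi,\Wbb\Psi\rangle$, and Lemma~\ref{lem:S} shows that
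\[
\Ecal'(s)=\sum_{k\in\Gamma}g_k\norm{u_k}^2=\frac1\pi\sum_{k\in\Gamma}\int_0^\infty\frac{g_k\chi_k}{1+2sg_k\chi_k}\,\di\omega+\Ocal(\theta)\;.
\]
We integrate over $s\in(0,1)$ and subtract \eqref{eq:Wpw}. With $F(x):=\log(1+x)-x$, this gives
\[
\Ecal(1)-\langle\pw,\Wbb\pw\rangle=\frac1{2\pi}\sum_{k\in\Gamma}\int_0^\infty F(2g_k\chi_k)\,\di\omega+\Ocal(\theta)\;.
\]
On $[0,\infty)$ we have $|F'|\le1$. By \eqref{eq:lind2}, we may thus replace $\chi_k$ by $\widetilde\chi_k$ at the cost of $C\kF^{2/3}\log\kF\le C\theta$.

Now substitute $\omega=2r|k|\lambda$, and recall that $r=\kappa/\hbar$ and $2g_k=\hbar\hat V(k)$. Using \eqref{eq:shift}, we find
\[
E_N-\langle\pw,H_N\pw\rangle=\frac{\hbar\kappa}\pi\sum_{k\in\Gamma}|k|\int_0^\infty F\big(2\pi\kappa\hat V(k)h(\lambda)\big)\,\di\lambda+\Ocal(\hbar^2\theta)\;.
\]
By \eqref{eq:chic} we have $\int_0^\infty h\,\di\lambda=\frac\pi2\int_0^1t\,\di t=\frac\pi4$, so the main term is exactly $E_N^{\mathrm{RPA}}$. Finally, $\langle\pw,H_N\pw\rangle=E_N^{\mathrm{HF}}+\Ocal(\hbar^2)$ by Lemma~\ref{lem:HF} below. Since $\hbar^2\theta\le C\hbar^{7/6}|\log\hbar|^{1/2}$, we obtain \eqref{eq:main}.
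\end{proof}

\appendix

\section{The Hartree--Fock Energy}\label{app:HF}

It was shown in \cite[Appendix~A]{BNP+21}, following \cite{GHL19}, that $\pw$ minimizes the Hartree--Fock energy for large $N$. A weaker statement is enough for us, and it has a shorter proof.

\begin{lem}[Hartree--Fock Energy]\label{lem:HF}
We have $0\le\langle\pw,H_N\pw\rangle-E_N^{\mathrm{HF}}\le C\hbar^2$.
\end{lem}

\begin{proof}
The first inequality holds because $\pw$ is a Slater determinant. For the second, let $\psi$ be a normalized Slater determinant of finite kinetic energy. Let $\gamma$ and $\gamma_0$ be the projections onto the orbitals of $\psi$ and $\pw$, respectively, and put $d:=\norm{\gamma-\gamma_0}_{\HS}$. From \eqref{eq:H0} and $e(p)\ge\frac12$ we get
\[
d^2=\tr\big((1-\gamma_0)\gamma\big)+\tr\big(\gamma_0(1-\gamma)\big)=\sum_{p\in\Zbb^3}\norm{c_p\psi}^2\le2\langle\psi,\Hbb_0\psi\rangle\;.
\]
Let $U_k$ be multiplication by $e^{ik\cdot x}$ on $L^2(\Tbb^3)$. Splitting $\rho_k\psi$ into its component along $\psi$ and single excitations gives
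\[
\norm{\rho_k\psi}^2=|\tr(U_k\gamma)|^2+\norm{(1-\gamma)U_k\gamma}_{\HS}^2\;.
\]
Since $U_k$ is unitary, $\norm{(1-\gamma)U_k\gamma}_{\HS}$ differs from $\norm{(1-\gamma_0)U_k\gamma_0}_{\HS}=|L_k|^{1/2}$ by at most $2d$. Hence $\norm{\rho_k\psi}^2\ge|L_k|-4d\,|L_k|^{1/2}$. By \eqref{eq:lind1} we have $g_k|L_k|^{1/2}\le C$, so
\[
\langle\psi,\Hbb_1\psi\rangle-\langle\pw,\Hbb_1\pw\rangle\ge\tfrac12d^2-Cd\ge-C\;.
\]
The claim follows from \eqref{eq:shift}.
\end{proof}

\end{document}
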